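\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}
\title{The groups of eigenvalues of a strong orbit equivalence class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the groups of continuous eigenvalues that occur in any given strong
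orbit equivalence class of minimal Cantor systems. Cortez, Durand and Petite, and
then Giordano, Handelman and Hosseini, found a torsion obstruction in the
dimension group. We show that there is no other. Moreover, together with the
dimension group and the eigenvalues, one can prescribe the isomorphism type of
countably many ergodic measures, and the system can be taken almost automorphic
whenever the additive group of eigenvalues is not cyclic. We also solve the
corresponding problem for orbit equivalence.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Giordano, Putnam and Skau \cite{GPS}, the dimension group
$K^0(X,T)$ classifies minimal Cantor systems up to strong orbit equivalence.
One may therefore ask how much of the dynamics this group sees. It determines the
simplex of invariant measures \cite{HPS} and the rational continuous eigenvalues
\cite{GPS,Or}. It says nothing about entropy (see \cite{BH,Or,Su03} and, for recent
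refinements, \cite{CD}). The rational eigenvalues are also the only constraint it
puts on the isomorphism type of one ergodic measure \cite{Or}, or of countably
many \cite{KO}.

Irrational continuous eigenvalues are neither determined by the dimension group
nor independent of it. The group $E(X,T)$ of additive continuous eigenvalues lies
in the intersection $I(X,T)$ of the images of $K^0(X,T)$ under its traces
\cite{It}. Cortez, Durand and Petite \cite[Theorem 1]{CDP} proved that
$I(X,T)/E(X,T)$ is torsion free when $K^0(X,T)$ has no non-zero infinitesimal.
Giordano, Handelman and Hosseini \cite{GHH} extended this to all minimal Cantor
systems, by constructing an embedding $\Theta\colon E(X,T)\to K^0(X,T)$ with
torsion free cokernel. In the language of the next definition, they proved that
$\Theta$ is admissible.

\begin{definition}
Let $(G,G^+,u)$ be a simple dimension group and let $\ZZ\subseteq\Gamma\subseteq\RR$
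be a group. A homomorphism $s\colon\Gamma\to G$ is an \emph{admissible embedding} if
\begin{itemize}
\item $s(1)=u$, and $\tau(s(\alpha))=\alpha$ for every trace $\tau$ and every
$\alpha\in\Gamma$;
\item $G/s(\Gamma)$ is torsion free.
\end{itemize}
A subgroup of $\RR$ is \emph{admissible} for $G$ if it contains $\ZZ$ and has such
an embedding.
\end{definition}

Less was known about which groups do occur. The irrational eigenvalues can always
be removed within a strong orbit equivalence class \cite{Or,GHH,DFM}. In the absence
of infinitesimals, \cite[Section 5]{CDP} uses a theorem of Sugisaki \cite{Su11} to
reduce the problem to a question left open there: is each countable dense group
$\Gamma\supseteq\ZZ$ both the dimension group and the group of eigenvalues of a
single system? Durand, Frank and Maass \cite{DFM} gave an example with
$E(X,T)=I(X,T)$, and asked which subgroups of $E(X,T)$ can be realized in the class
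of $(X,T)$.

Our main result solves the problem for every class. Let $\cE(G)$ be the set of
groups $E(X,T)$, where $(X,T)$ ranges over the minimal Cantor systems with
$K^0(X,T)\cong(G,G^+,u)$.

\begin{theorem}\label{theo:main}
Let $(G,G^+,u)$ be a simple dimension group. A subgroup of $\RR$ belongs to
$\cE(G)$ if and only if it is admissible for $G$. In particular, if
$\Inf(G)=\{0\}$, then
$$
\cE(G)=\{\Gamma;\ \ZZ\subseteq\Gamma\subseteq I(G)
\text{ and } I(G)/\Gamma \text{ is torsion free}\}.
$$
\end{theorem}

For instance, let $G=\ZZ+\alpha\ZZ+\beta\ZZ\subset\RR$, with $1,\alpha,\beta$
rationally independent. Then $\cE(G)$ consists of $\ZZ$, of $G$, and of the groups
$\ZZ+(p\alpha+q\beta)\ZZ$ with $p$ and $q$ coprime, whatever the Diophantine
properties of $(\alpha,\beta)$.

The new part of Theorem \ref{theo:main} is sufficiency. We prove it in a stronger
form, which controls the topological and the measurable structure together.

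\begin{theorem}\label{theo:real}
Let $(G,G^+,u)$ be a simple dimension group and $s\colon\Gamma\to G$ an admissible
embedding. Let $(\tau_i)_{i\in J}$ be an at most countable, possibly empty, family
of distinct extreme traces. For $i\in J$, let $(Y_i,\nu_i,S_i)$ be an invertible
ergodic system on a non-atomic Lebesgue probability space, such that
$e^{2\pi\mathrm{i}\alpha}$ is an eigenvalue for every $\alpha\in\Gamma$. Then there
are a minimal Cantor system $(X,T)$ and an identification $K^0(X,T)=(G,G^+,u)$ such
that:
\begin{enumerate}
\item $E(X,T)=\Gamma$ and $\Theta=s$;
\item for $i\in J$, the system $(X,\mu_i,T)$ is isomorphic to $(Y_i,\nu_i,S_i)$,
where $\mu_i$ is the invariant measure corresponding to $\tau_i$;
\item if $\Gamma$ is not cyclic, $(X,T)$ is an almost 1-1 extension of its maximal
equicontinuous factor;
\item if $J$ is finite, the ergodic measures other than the $\mu_i$ have zero entropy;
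\item if $J$ is empty, $(X,T)$ is conjugate to a subshift.
\end{enumerate}
\end{theorem}

The hypothesis on the $Y_i$ is clearly necessary for (1) and (2), and the
hypothesis in (3) is necessary too. When $\Gamma$ is the rational subgroup of $G$,
item (2) is essentially the realization theorem of Ormes \cite{Or} and
Kornfeld--Ormes \cite{KO}, and items (3) and (5) recover the Toeplitz
realizations of Sugisaki \cite{Su01}. We do not use these results. For orbit
equivalence the torsion obstruction disappears altogether.

\begin{corollary}\label{cor:oe}
Let $(X,T)$ be a minimal Cantor system. A subgroup $\Gamma$ of $\RR$ is the group of
additive continuous eigenvalues of a minimal Cantor system orbit equivalent to
$(X,T)$ if and only if $\ZZ\subseteq\Gamma\subseteq I(X,T)$.
\end{corollary}

Section \ref{sec:def} fixes the notation and states the results we quote. The two
theorems are proved in Section \ref{sec:main}. There we regard a Kakutani--Rohlin
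tower as an integer linear form on a finitely generated subgroup of $G$.
Admissibility provides enough forms that are almost proportional to the traces on
$s(\Gamma)$, and the Steinitz lemma tells us in which order to stack the towers.
Several ingredients are adapted from earlier work: factoring through free groups
from \cite{EHS}, detecting eigenvalues by sums along towers from \cite{BDM,DFM},
copying and repairing orbit segments from the Jewett--Krieger method as in
\cite{Or}, and freezing the symbols seen at certain times from Toeplitz
constructions and \cite{FW}. Section \ref{sec:ex} contains examples. Corollary
\ref{cor:oe} and other consequences are proved in Section \ref{sec:cons}.

\section{Definitions and background}\label{sec:def}

\subsection{Dynamical systems}\label{sub:dyn}

Let $(X,T)$ be a minimal Cantor system. A real number $\alpha$ belongs to $E(X,T)$
if there is a continuous map $\xi\colon X\to\RR/\ZZ$ with $\xi\circ T=\xi+\alpha$.
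A \emph{real coboundary} is a function $F-F\circ T$ with $F\in C(X,\RR)$. By the
Gottschalk--Hedlund theorem \cite{GH}, a continuous function whose Birkhoff sums are
bounded along one forward orbit is a real coboundary.

Given a countable group $\ZZ\subseteq\Gamma\subseteq\RR$, put
$\gamma=(\alpha \bmod 1)_{\alpha\in\Gamma}\in(\RR/\ZZ)^\Gamma$ and let $\cZ_\Gamma$ be
the closure of $\ZZ\gamma$. Its elements are homomorphisms $\Gamma\to\RR/\ZZ$ that
vanish at $1$, and the rotation by $\gamma$ is minimal on it. If $E(X,T)=\Gamma$, this
rotation is the maximal equicontinuous factor of $(X,T)$. A factor map between
minimal systems is \emph{almost 1-1} if some fiber is a singleton. An almost 1-1
extension of a minimal rotation is called \emph{almost automorphic}.

Suppose that an ergodic system $(Y,\nu,S)$ has all the $e^{2\pi\mathrm{i}\alpha}$,
$\alpha\in\Gamma$, among its eigenvalues. Then there is a measurable map
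$\xi\colon Y\to\cZ_\Gamma$ with $\xi\circ S=\xi+\gamma$. Indeed, the eigenfunctions
give such a map into $(\RR/\ZZ)^\Gamma$, and by ergodicity it takes its values in one
coset of $\cZ_\Gamma$. Throughout, we discard invariant null sets without mention.

\subsection{Partitions and towers}\label{sub:towers}

Let $V_0,V_1,\dots$ be finite sets, with $V_0$ a singleton, and let $a_n\in V_n$.
Suppose that each $w\in V_{n+1}$ is given a word $\omega(w)$ over $V_n$ that begins
and ends with $a_n$ and contains every letter at least twice. These words define a
simple, properly ordered Bratteli diagram. By \cite{HPS}, its Vershik map is a minimal
Cantor system $(X,T)$ with nested clopen partitions
$$
\cP_n=\{T^jB_n(v);\ v\in V_n,\ 0\le j<h_v\},\qquad \cP_0=\{X\},
$$
which generate the topology. The tower $w\in V_{n+1}$ runs through the towers of
$\cP_n$ in the order $\omega(w)$. In particular $h_v\ge2^n$ for $v\in V_n$. The bases
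$B_n=\bigcup_vB_n(v)$ satisfy $B_{n+1}\subseteq B_n(a_n)$ and decrease to a point $x_0$.
The ordered group $K^0(X,T)$ is the direct limit of the $\ZZ^{V_n}$ under the
incidence matrices of the words. The basis vector $v$ represents $[1_{B_n(v)}]$.

A \emph{castle} in a measurable system $(Y,\nu,S)$ is a finite partition of $Y$ of the
form $\{S^jC_v;\ v\in V,\ 0\le j<h_v\}$. Its \emph{base} is $\bigcup_vC_v$.

\begin{lemma}\label{lem:castle}
Let $(Y,\nu,S)$ be ergodic and non-atomic, with a map $\xi\colon Y\to\cZ_\Gamma$ as
above. Let $U\subseteq\cZ_\Gamma$ be open and non-empty, $N\ge1$, and $\cQ$ a finite
partition of $Y$. There is a castle refining $\cQ$, with base in $\xi^{-1}U$ and all
heights at least $N$.
\end{lemma}

\begin{proof}
By minimality of the rotation, there is $R$ such that every orbit segment of length
$R$ meets $\xi^{-1}U$. Take $C\subseteq\xi^{-1}U$ maximal, modulo null sets, such that
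$C,SC,\dots,S^{N-1}C$ are disjoint. As $S$ is aperiodic, almost every point of
$\xi^{-1}U$ is less than $N$ steps away from $C$ along its orbit. So the return times
to $C$ lie in $[N,2N+R]$. Divide $C$ according to the return time and to the
$\cQ$-name up to that time.
\end{proof}

\subsection{Dimension groups, traces and infinitesimals}\label{sub:dim}

The group $K^0(X,T)$ is $C(X,\ZZ)$ modulo the functions $f-f\circ T$,
$f\in C(X,\ZZ)$. It is ordered by the classes of non-negative functions and has unit
$[1]$. It is a simple dimension group, and integration identifies its traces with the
invariant probability measures \cite{HPS}. As in \cite{CDP}, dimension groups are
assumed countable and not cyclic.

Let $(G,G^+,u)$ be a simple dimension group. Its \emph{traces} are the positive
homomorphisms $\tau\colon G\to\RR$ with $\tau(u)=1$. They form a metrizable Choquet
simplex $S(G)$. Write $\hat g(\tau)=\tau(g)$. We use the following facts
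\cite{EHS,Go}. The group $G$ is torsion free, the functions $\hat g$ are uniformly
dense in the space $\Aff(S(G))$ of continuous affine functions, and
$$
G^+=\{g;\ \hat g>0\}\cup\{0\}.
$$
Conversely, let a countable torsion free abelian group be mapped onto a dense subgroup
of $\Aff(\Sigma)$, where $\Sigma$ is a metrizable Choquet simplex, with $u$ mapped to
$1$. Then this formula makes it a simple dimension group with trace simplex $\Sigma$.

Put $\Inf(G)=\{g;\ \hat g=0\}$ and $I(G)=\bigcap_{\tau}\tau(G)$. The \emph{rational
subgroup} is $\QQ(G,u)=\{p/q;\ pu\in qG\}$. By \cite[Section 3.2]{CDP},
\begin{equation}\label{eq:I}
I(G)=\{\alpha\in\RR;\ \hat g\equiv\alpha\text{ for some }g\in G\}.
\end{equation}
Two minimal Cantor systems are strongly orbit equivalent if and only if their groups
$K^0$ are isomorphic as ordered groups with unit. They are orbit equivalent if and
only if the same holds for the quotients $K^0/\Inf$ \cite{GPS}.

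\subsection{Two results from convexity}

\begin{theorem}[Steinitz lemma, \cite{GS}]\label{theo:steinitz}
In a real normed space of dimension $d$, any finite family of vectors of norm at most
$r$ with sum $0$ can be ordered so that all partial sums have norm at most $dr$.
\end{theorem}

\begin{theorem}[Lazar, {\cite[Theorem 3.1]{La}}]\label{theo:lazar}
Let $\Phi$ be a lower semicontinuous map from a Choquet simplex $\Sigma$ to the
non-empty closed convex subsets of $\RR^d$, whose graph is convex. Then there is a
continuous affine map $f\colon\Sigma\to\RR^d$ with $f(\tau)\in\Phi(\tau)$ for all $\tau$.
\end{theorem}

\section{Groups of eigenvalues and admissible embeddings}\label{sec:main}

\subsection{The necessary condition}

The next result is due to Giordano, Handelman and Hosseini. We include the short proof,
since we need the description of $\Theta$.

\begin{proposition}[\cite{GHH}]\label{prop:nec}
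Let $(X,T)$ be a minimal Cantor system. A real $\alpha$ lies in $E(X,T)$ if and only if
$f-\alpha$ is a real coboundary for some $f\in C(X,\ZZ)$. The class $\Theta(\alpha)=[f]$
depends only on $\alpha$, and $\Theta$ is an admissible embedding.
\end{proposition}

\begin{proof}
A continuous map $X\to\RR/\ZZ$ lifts to some $F\in C(X,\RR)$. It is an eigenfunction for
$\alpha$ exactly when $\alpha+F-F\circ T$ is integer valued. This proves the first claim.
If $F-F\circ T$ is integer valued, then $F$ is constant modulo $1$ by minimality, so
$[F-F\circ T]=0$. Hence $\Theta$ is well defined. It is additive, $\Theta(1)=[1]$, and
integration gives $\tau(\Theta(\alpha))=\alpha$. Finally, if $k[f]=\Theta(\alpha)$ with
$k\ge1$, then $kf-\alpha$ is a real coboundary. So is $f-\alpha/k$, whence
$[f]=\Theta(\alpha/k)$.
\end{proof}

\subsection{Integer forms with small deviation}\label{sub:forms}

Fix the data of Theorem \ref{theo:real}. We identify $\Gamma$ with $s(\Gamma)$, so that
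$\tau(\alpha)=\alpha$ for every trace $\tau$ and every $\alpha\in\Gamma$.

Let $A$ be a finitely generated subgroup of $G$ containing $u$, and put $L=A\cap\Gamma$.
Since $A/L$ embeds in the torsion free group $G/\Gamma$, \emph{the subgroup $L$ is a direct
summand of $A$}. The group $A^*=\Hom(A,\ZZ)$ is a lattice in $A^*_\RR=\Hom(A,\RR)$. For a
real form $x$ on $A$ or on $L$, define its \emph{height} $h(x)$ and its \emph{deviation}
$\delta(x)\in\Hom(L,\RR)$ by
$$
h(x)=x(u),\qquad \delta(x)(\alpha)=x(\alpha)-\alpha\,h(x).
$$
Fix a finite generating set $F\ni u$ of $L$, and give $\Hom(L,\RR)$ the norm
$\|y\|=\max_{\alpha\in F}|y(\alpha)|$. The subspace $\Delta=\ker\delta$ of $A^*_\RR$
contains the compact convex set $S_A=\{\tau|_A;\ \tau\in S(G)\}$.

\begin{lemma}\label{lem:dense}
The group $A^*+\Delta$ is dense in $A^*_\RR$. For every $\varepsilon>0$, the group $A^*$ is
generated by finitely many forms $\psi$ with $\|\delta(\psi)\|<\varepsilon$.
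\end{lemma}

\begin{proof}
If $A^*+\Delta$ is not dense, a non-trivial character of the torus $A^*_\RR/A^*$ vanishes
on $\Delta$. Thus some $g\in A\setminus\{0\}$ satisfies $x(g)=0$ for all $x\in\Delta$. As
$\Delta$ contains all forms vanishing on the direct summand $L$, we get $g\in L$. As
$\Delta$ contains $S_A$, we get $g=\tau(g)=0$, a contradiction.

Hence $\delta(A^*)$ is dense in the vector space $\delta(A^*_\RR)$. Given $\psi\in A^*$,
approximating a fine subdivision of the segment $[0,\delta(\psi)]$ gives
$0=\psi_0,\psi_1,\dots,\psi_k=\psi$ in $A^*$ with
$\|\delta(\psi_j-\psi_{j-1})\|<\varepsilon$. Apply this to a basis of $A^*$.
\end{proof}

The next proposition supplies the forms that will become towers. Its item (c) will
exclude the unwanted eigenvalues.

\begin{proposition}\label{prop:forms}
Let $\varepsilon>0$, and let $P\subseteq\{h>0\}$ be an open convex cone in $A^*_\RR$
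containing $S_A$. There is an integer $k$ such that, for every $N$, there is a family
$(\varphi_w)$ of $k$ elements of $A^*\cap P$ with the following properties:
\begin{itemize}
\item[(a)] $h(\varphi_w)\ge N$ and $\|\delta(\varphi_w)\|<\varepsilon$ for all $w$;
\item[(b)] the $\varphi_w$ generate the group $A^*$;
\item[(c)] for each $g\in A\setminus L$, two of the $\varphi_w$ have the same height and
different values at $g$;
\item[(d)] $S_A$ lies in the interior of the convex cone generated by the $\varphi_w$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dense}, there is a finite symmetric generating set $\Psi\ni0$ of $A^*$ on
which $\|\delta\|<\varepsilon/2$. We include in $\Psi$ a basis of the group of integer
forms vanishing on $L$. These have zero height and zero deviation. The interior $Q$ of the
convex hull of $\Psi$ is a neighborhood of $0$. By density, $A^*+Q+\Delta=A^*_\RR$. Since
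$A^*_\RR/A^*$ is compact and $Q$ is open, there is a bounded set $D\subseteq\Delta$ with
$A^*+Q+D=A^*_\RR$.

Choose a finite set $\Xi\subseteq\Delta\cap P$ whose convex hull contains a neighborhood of
$S_A$ in $\Delta$. For $x\in\Xi$ and $t>0$, write
$$
tx=\varphi_{x,t}+q_{x,t}+d_{x,t},\qquad \varphi_{x,t}\in A^*,\quad q_{x,t}\in Q,\quad d_{x,t}\in D.
$$
Consider the family $\varphi_{x,t}+\psi$ indexed by $(x,\psi)\in\Xi\times\Psi$. Its size
$k$ does not depend on $t$. We have $\delta(\varphi_{x,t})=-\delta(q_{x,t})$, which has norm
less than $\varepsilon/2$, and $(\varphi_{x,t}+\psi)/t\to x$ as $t\to\infty$. So for large
$t$ the family lies in $P$ and satisfies (a). Every element of $\Psi$ is a difference of
two members, which gives (b) and (c).

The point $x_t=(\varphi_{x,t}+q_{x,t})/t$ is interior to the cone generated by the family.
It equals $x-d_{x,t}/t$, so it lies in $\Delta$ and tends to $x$. For large $t$ the convex
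hull of the points $x_t$, $x\in\Xi$, therefore contains $S_A$. This proves (d).
\end{proof}

We now find the elements of $G$ that will be the classes of the bases of the towers.

\begin{proposition}\label{prop:elements}
Let $(\varphi_w)_{w\in W}$ be a finite family in $A^*$ satisfying {\rm(b)} and {\rm(d)}.
Let $\tau_1,\dots,\tau_r$ ($r\ge0$) be distinct extreme traces. Let
$t^i\in[0,\infty)^W$ be such that $\tau_i|_A-\sum_wt^i_w\varphi_w$ is interior to the cone
generated by the $\varphi_w$. Then there are $e_w\in G^+\setminus\{0\}$ such that
$$
g=\sum_{w\in W}\varphi_w(g)\,e_w\quad(g\in A),\qquad
\tau_i(e_w)>t^i_w\quad(1\le i\le r,\ w\in W).
$$
\end{proposition}

\begin{proof}
Let $p(y)=\sum_wy_w\varphi_w$ for $y\in\RR^W$. An interior point of the cone stays in the
cone after subtracting a small multiple of $\sum_w\varphi_w$, so it is the image under $p$
of a strictly positive vector. Hence there are vectors $y^i$ with $p(y^i)=\tau_i|_A$ and
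$y^i_w>t^i_w$. Since $S_A$ is compact, there is $c>0$, smaller than all the $y^i_w$, such
that for every trace $\tau$ the set
$$
\Phi(\tau)=\{y\in[c,\infty)^W;\ p(y)=\tau|_A\}
$$
has a point with all coordinates greater than $c$. By convexity such points are dense in
$\Phi(\tau)$. If $y$ is one of them and $p'$ is a linear right inverse of $p$, then
$y+p'(\tau'|_A-\tau|_A)\in\Phi(\tau')$ for $\tau'$ near $\tau$. So $\Phi$ is lower
semicontinuous, and its graph is convex.

Replace $\Phi(\tau_i)$ by $\{y^i\}$ for each $i$. The map remains lower semicontinuous, as
we shrink it on a finite set. Its graph remains convex, as the $\tau_i$ are extreme.
Theorem \ref{theo:lazar} gives $f_w\in\Aff(S(G))$ with $f_w\ge c$, $f_w(\tau_i)>t^i_w$ and
$\sum_w\varphi_w(g)f_w=\hat g$ for all $g\in A$.

Let $(b_j)$ be a basis of $A$. By (b), the dual basis can be written
$b_j^*=\sum_wn_{jw}\varphi_w$ with $n_{jw}\in\ZZ$. Choose $e'_w\in G$ with $\widehat{e'_w}$
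uniformly close to $f_w$, and put
$$
e_w=e'_w+\sum_jn_{jw}\Big(b_j-\sum_{v\in W}\varphi_v(b_j)e'_v\Big).
$$
Then $\sum_w\varphi_w(b_j)e_w=b_j$ for every $j$. The terms in parentheses are uniformly
small on $S(G)$, so $\widehat{e_w}$ is as close to $f_w$ as we wish. This gives the strict
inequalities required.
\end{proof}

\subsection{Construction of the system}\label{sub:constr}

Take $J$ to be an initial segment of $\{1,2,\dots\}$, and put $J_n=J\cap[1,n]$ and
$\eta_n=2^{-n-1}$. Enumerate $G^+\setminus\{0\}=\{g_0,g_1,\dots\}$. For $i\in J$, fix a map
$\xi_i\colon Y_i\to\cZ_\Gamma$ as in Section \ref{sub:dyn}, and an increasing sequence
$(\cQ^i_n)_n$ of finite partitions that separates the points of $Y_i$.

\subsubsection{The data at level $n$}
We construct the following by induction:
\begin{itemize}
\item a finitely generated group $A_n\subseteq G$, and a finite generating set $F_n\ni u$
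of $L_n=A_n\cap\Gamma$, with associated norm $\|\cdot\|_n$;
\item numbers $0<\rho_n\le1/4$ and $\varepsilon_n=\rho_n/(24|F_n|)$;
\item a finite set $V_n$, a letter $a_n\in V_n$, and for each $v\in V_n$ a form
$\varphi_v\in A_n^*$ and an element $e_v\in G^+\setminus\{0\}$;
\item disjoint subsets $V_n^i\subseteq V_n$, $i\in J_n$, and in each such $Y_i$ a castle with
bases $C_v$ and heights $h_v$, $v\in V_n^i$.
\end{itemize}
Here $h_v=h(\varphi_v)$ and $\delta_v=\delta(\varphi_v)$. The vertices lying in no $V_n^i$
are called \emph{free}. For $m\in\RR^{V_n}$, put $h(m)=\sum m_vh_v$ and
$\delta(m)=\sum m_v\delta_v$. The height and the deviation of a word over $V_n$ are those of
its \emph{count vector}, which lists the number of occurrences of each letter.

For $0<r\le1/2$, let $U_n(r)$ be the set of $z\in\cZ_\Gamma$ whose restriction to $L_n$ has a
lift in $\Hom(L_n,\RR)$ of norm less than $r$. This is an open neighborhood of $0$. The lift
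is unique and vanishes at $u$; we call it $\lambda_n(z)$. Two observations will be used
repeatedly. If $\chi\in L_n^*$ has height $t$, then $-\delta(\chi)$ is a lift of $t\gamma$.
Conversely, if $t\gamma\in U_n(1/2)$, then
$$
\chi_{n,t}\colon\alpha\mapsto t\alpha-\lambda_n(t\gamma)(\alpha)
$$
is an element of $L_n^*$ with height $t$ and deviation $-\lambda_n(t\gamma)$.

The data at level $n$ will satisfy:

\smallskip
{\bf(L1)} The $\varphi_v$ generate $A_n^*$, $\|\delta_v\|_n<\varepsilon_n$, and
$g=\sum_v\varphi_v(g)e_v$ for $g\in A_n$. Property (c) of Proposition \ref{prop:forms} holds.

\smallskip
{\bf(L2)} For $i\in J_n$, the castle refines $\cQ_n^i$, its base lies in
$\xi_i^{-1}U_n(\varepsilon_n/2)$, and $(1-\eta_n)\nu_i(C_v)<\tau_i(e_v)$ for $v\in V_n^i$.

\smallskip
In passing to level $n+1$ we also define the words $\omega(w)$, $w\in V_{n+1}$. Let $i\in J_n$,
and let $y\in Y_i$ lie in the level $S_i^jC_w$ of the castle $n+1$ and in the level $S_i^{j'}C_v$
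of the castle $n$. We say that $y$ is \emph{copied at step $n$} if $\omega(w)$ has a prefix of
height $j-j'$ followed by the letter $v$. We require:

\smallskip
{\bf(L3)} $A_{n+1}$ contains $A_n$, $g_n$ and the $e_v$, $v\in V_n$. Moreover
$F_n\subseteq F_{n+1}$ and $\rho_{n+1}\le\varepsilon_n/2$, and $\varphi_w(g_j)>0$ for
$w\in V_{n+1}$ and $j\le n$.

\smallskip
{\bf(L4)} $\omega(w)$ begins and ends with $a_n$, and contains each $v\in V_n$ exactly
$\varphi_w(e_v)\ge2$ times. All its prefixes have deviation of norm at most $\rho_n/2$.

\smallskip
{\bf(L5)} For $i\in J_n$, the set of points not copied at step $n$ has $\nu_i$-measure at most
$3\eta_n$.

\smallskip
{\bf(L6)} If $\Gamma$ is not cyclic, every $t\in[0,h_w]$ with $t\gamma\in U_{n+1}(\rho_{n+1})$
is the height of a prefix of $\omega(w)$.

\smallskip
Applying $\varphi_w$ to the identity in (L1) gives
\begin{equation}\label{eq:comp}
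\sum_{v\in V_n}\varphi_w(e_v)\,\varphi_v=\varphi_w|_{A_n}\qquad(w\in V_{n+1}).
\end{equation}
So the vector $(\varphi_w(e_v))_v$ has height $h_w$ and deviation $\delta_w|_{L_n}$. In the same
way, for any trace $\tau$, the vector $(\tau(e_v))_v$ has height $1$ and deviation $0$.

At level $0$ take $A_0=\ZZ u$, $F_0=\{u\}$, $\rho_0=1/4$ and $V_0=\{a_0\}$, with
$\varphi_{a_0}(u)=1$ and $e_{a_0}=u$. Suppose now that level $n$ satisfies (L1) and (L2).

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item There is a constant $b$ with the following property. Let $x\in\RR^{V_n}$ have integer
height $t$, with $t\gamma\in U_n(1/2)$ and $\|\delta(x)\|_n\le1$. Then some $m\in\ZZ^{V_n}$
satisfies $h(m)=t$, $\delta(m)=-\lambda_n(t\gamma)$ and $\|m-x\|_\infty\le b$.
\item Let $m\in\ZZ^{V_n}$ have all entries at least $2$ and $\|\delta(m)\|_n\le4\varepsilon_n$.
Then $m$ is the count vector of a word that begins and ends with $a_n$, all of whose prefixes
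have deviation of norm at most $8|F_n|\varepsilon_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\chi_{n,t}-\sum_v\lfloor x_v\rfloor\varphi_v|_{L_n}$ lies in $L_n^*$ and has norm at
most $2+\sum_v\|\varphi_v|_{L_n}\|_n$. So it ranges over a finite set. Since the $\varphi_v$
generate $A_n^*$ and $L_n$ is a direct summand, each element of this set is an integer
combination of the $\varphi_v|_{L_n}$. Fix one combination for each element, and add its
coefficients to the $\lfloor x_v\rfloor$.

(2) Set aside two copies of $a_n$. The deviations of the other letters have norm less than
$\varepsilon_n$, and their sum has norm at most $6\varepsilon_n$. They vanish at $u$, so they lie
in a space of dimension at most $|F_n|-1$. Adjoin the opposite of their sum, apply Theorem
\ref{theo:steinitz} with $r=6\varepsilon_n$, and delete the adjoined vector. The partial sums now
have norm at most $6|F_n|\varepsilon_n$. Finally put one $a_n$ at each end.
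\end{proof}

\subsubsection{Constants and groups}
Choose $0<c<1$ with $\tau(e_v)>c$ for all traces $\tau$ and all $v\in V_n$. Put
$H=\max_{v\in V_n}h_v$ and $p_0=\lceil(b+2)/c\rceil$. By (L2), there is $0<\kappa<c/2$ with
\begin{equation}\label{eq:kappa}
(1-\eta_n)(\nu_i(C_v)+\kappa)<\tau_i(e_v)-2\kappa\qquad(i\in J_n,\ v\in V_n^i).
\end{equation}
The ergodic theorem, applied to $S_i$ and $S_i^{-1}$, gives a constant $b'\ge0$ and sets
$Y_i'\subseteq Y_i$, $i\in J_n$, of measure greater than $1-\eta_n$ with the following property.
An orbit segment of any length $l$ that meets $Y_i'$ visits each $C_v$, $v\in V_n^i$, at most
$l(\nu_i(C_v)+\kappa)+b'$ times. Choose an integer $N_n$ with
\begin{equation}\label{eq:N}
\min(\kappa,\eta_n)\,N_n\ge2b+b'+p_0+2H+2.
\end{equation}

Choose $A_{n+1}$, $F_{n+1}$ and $\rho_{n+1}$ as in (L3). If $\Gamma$ is not cyclic, then for each
integer $0<t<N_n$ there is $\alpha_t\in\Gamma$ with $t\alpha_t\notin\ZZ$. In that case we also
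put the $\alpha_t$ in $A_{n+1}$ and $F_{n+1}$, and take $2\rho_{n+1}$ smaller than all the
distances from $t\alpha_t$ to $\ZZ$. Then
\begin{equation}\label{eq:gap}
t\gamma\notin U_{n+1}(2\rho_{n+1})\qquad(0<t<N_n).
\end{equation}

\subsubsection{The vertices}
Apply Proposition \ref{prop:forms} to $A_{n+1}$, $\varepsilon_{n+1}$ and the cone
$$
P=\{x;\ h(x)>0,\ x(e_v)>c\,h(x)\text{ for }v\in V_n,\ x(g_j)>0\text{ for }j\le n\}.
$$
The forms obtained give the free vertices. Call one of them $a_{n+1}$, and add two more free
vertices $a'_{n+1},a''_{n+1}$ with the same form as $a_{n+1}$. The number $k_{n+1}$ of free
vertices does not depend on the lower bound imposed on their heights. So we may require
\begin{equation}\label{eq:height}
h_w\ge N_n\quad\text{and}\quad c\,h_w\ge(n+1)(k_{n+1}+3).
\end{equation}

Let $i\in J_{n+1}$ and let $N$ be large. Lemma \ref{lem:castle} gives a castle in $Y_i$ with
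heights at least $N$ and base in $\xi_i^{-1}U_{n+1}(\varepsilon_{n+1}/2)$, which refines
$\cQ^i_{n+1}$. If $i\in J_n$, we make it refine also the castle of level $n$ and the partition
$\{Y_i',Y_i\setminus Y_i'\}$. Let $V^i_{n+1}$ index its towers.

Each height $h_w$ is a return time to the base, so $h_w\gamma\in U_{n+1}(\varepsilon_{n+1})$.
Extend $\chi_{n+1,h_w}$ to $\varphi_w\in A_{n+1}^*$ by setting
$\varphi_w(g)=\lfloor h_w\tau_i(g)\rfloor$ on a fixed basis of a complement of $L_{n+1}$. Then
$\|\delta_w\|_{n+1}<\varepsilon_{n+1}$, and $\varphi_w-h_w\tau_i|_{A_{n+1}}$ is bounded
independently of $w$ and $N$. So, for large $N$, every $w\in V^i_{n+1}$ satisfies
$\varphi_w\in P$, the inequalities \eqref{eq:height}, and
\begin{equation}\label{eq:close}
\left|\frac{\varphi_w(g)}{h_w}-\tau_i(g)\right|<\min(\kappa,\eta_n)
\quad\text{for }g\in\{e_v;\ v\in V_n\}\cup\{g_0,\dots,g_n\}.
\end{equation}
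Since $\sum_w\nu_i(C_w)h_w=1$ and $\sum_w\nu_i(C_w)\le1/N$, we also have
$$
\tau_i|_{A_{n+1}}-(1-\eta_{n+1})\sum_{w\in V^i_{n+1}}\nu_i(C_w)\varphi_w
\ \longrightarrow\ \eta_{n+1}\,\tau_i|_{A_{n+1}}\qquad(N\to\infty).
$$
The limit is interior to the cone generated by the forms of the free vertices, and these are
already fixed. So the left side is interior to this cone for large $N$. Fix such an $N$.

Let $V_{n+1}$ be the disjoint union of the free vertices and of the sets $V^i_{n+1}$. Apply
Proposition \ref{prop:elements} with $t^i_w=(1-\eta_{n+1})\nu_i(C_w)$ for $w\in V^i_{n+1}$ and
$t^i_w=0$ otherwise. It gives the elements $e_w$. Now (L1) and (L2) hold at level $n+1$, and
(L3) holds.

\subsubsection{The words}
Fix $w\in V_{n+1}$. If $\Gamma$ is not cyclic, let $0=t_0<t_1<\dots<t_r=h_w$ be the integers
$t\in[0,h_w]$ with $t\gamma\in U_{n+1}(\rho_{n+1})$. The height $h_w$ is one of them because
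$-\delta_w$ is a lift of $h_w\gamma$. If $\Gamma$ is cyclic, take only $t_0=0$ and $t_1=h_w$. By
\eqref{eq:gap} and \eqref{eq:height}, we have $t_j-t_{j-1}\ge N_n$ in both cases.

Put $M_0=0$ and $M_r=(\varphi_w(e_v))_v$. For $0<j<r$, let $M_j$ be the integer vector given by
Lemma \ref{lem:words}(1) for $x=(t_j/h_w)M_r$. For all $j$, the vector $M_j$ has height $t_j$ and
$\|\delta(M_j)\|_n<\varepsilon_n/2$. The word $\omega(w)$ will be a concatenation of $r$
\emph{pieces}, the $j$-th of which has count vector $M_j-M_{j-1}$. This ensures (L6).

Fix $j$, and write $m=M_j-M_{j-1}$ and $l=t_j-t_{j-1}$. Then $\|\delta(m)\|_n<\varepsilon_n$ and,
by \eqref{eq:N},
\begin{equation}\label{eq:piece}
m_v\ge l\,\varphi_w(e_v)/h_w-2b\ge lc-2b\ge2\qquad(v\in V_n).
\end{equation}
Put $l'=\lfloor(1-\eta_n)l\rfloor$. Call the piece \emph{good} if $w\in V^i_{n+1}$ for some
$i\in J_n$ and one of the levels $S_i^tC_w$, $t_{j-1}\le t<t_{j-1}+l'$, lies in $Y_i'$. If the
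piece is not good, we define it by applying Lemma \ref{lem:words}(2) to $m$.

Suppose that the piece is good, and take $y\in S_i^{t_{j-1}}C_w$. Among the times at which $y$
visits the base of the castle of level $n$, let $p$ be the first one with $p\ge p_0$, and $q$ the
last one with $q\le l'$. Then $p\le p_0+H$ and $q\ge l'-H$, so $p\le q$ by \eqref{eq:N}. Let
$\sigma$ be the word over $V_n^i$ that lists the towers traversed between times $p$ and $q$. It
does not depend on $y$. By \eqref{eq:kappa} and the choice of $Y_i'$, its count vector $m^\sigma$
satisfies
\begin{equation}\label{eq:kept}
m^\sigma_v\le l(\tau_i(e_v)-2\kappa)+b'\qquad(v\in V_n).
\end{equation}
For $v\notin V_n^i$ this is trivial, since $2\kappa<c$.

If $v\in V_n^i$ and $y'\in C_v$, then
$$
\delta_v=\lambda_n(\xi_i(y'))-\lambda_n(\xi_i(S_i^{h_v}y')),
$$
because both sides are lifts of $-h_v\gamma$ of norm less than $\varepsilon_n$. These differences
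telescope along an orbit. Hence every prefix of $\sigma$ has deviation of norm less than
$\varepsilon_n$.

Next, $\xi_i(y)\in U_{n+1}(\varepsilon_{n+1}/2+\rho_{n+1})\subseteq U_n(\varepsilon_n)$ and
$\xi_i(S_i^py)\in U_n(\varepsilon_n/2)$. So $p\gamma\in U_n(2\varepsilon_n)$. Lemma
\ref{lem:words}(1), applied to $x=(p\tau_i(e_v))_v$, gives an integer vector $m'$ of height $p$
with $\|\delta(m')\|_n<2\varepsilon_n$ and $m'_v\ge p_0c-b\ge2$. As its height is $p$, we have
$m'_v\le p$. Put $m''=m-m'-m^\sigma$. Then $\|\delta(m'')\|_n<4\varepsilon_n$, and
\eqref{eq:close}, \eqref{eq:piece}, \eqref{eq:kept} and \eqref{eq:N} give
$$
m''_v\ge l\kappa-2b-b'-p\ge2.
$$
Lemma \ref{lem:words}(2) turns $m'$ and $m''$ into words $\sigma'$ and $\sigma''$. We define the
piece to be $\sigma'\sigma\sigma''$.

Every piece begins and ends with $a_n$. The deviation of a prefix of $\omega(w)$ has norm at most
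$$
\varepsilon_n/2+2\varepsilon_n+\varepsilon_n+8|F_n|\varepsilon_n\le12|F_n|\varepsilon_n=\rho_n/2.
$$
This proves (L4).

In a good piece, $\sigma'$ has height exactly $p$. So all the points of the levels $S_i^tC_w$ with
$t_{j-1}+p\le t<t_{j-1}+q$ are copied. The number of remaining levels of the piece is at most
$p_0+2H+\eta_nl+1\le2\eta_nl$. In a piece of a tower $w\in V^i_{n+1}$, $i\in J_n$, that is not good,
at most $l-l'\le2\eta_nl$ levels meet $Y_i'$. Thus the points of $Y_i'$ that are not copied have
measure at most $2\eta_n$, and (L5) follows.

\subsubsection{A modification when $J$ is empty}\label{sub:code}
Suppose that $J=\emptyset$ and $n\ge1$. The letters $a'=a'_n$ and $a''=a''_n$ have the same form
and differ from $a_n$. So we may rearrange them among the positions they occupy in $\omega(w)$
without affecting (L4) or (L6). Number the elements of $V_{n+1}$ from $1$ to $k_{n+1}$. In the
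$j$-th word, $a'$ and $a''$ occur respectively $n'$ and $n''$ times, and $n',n''\ge k_{n+1}+3$ by
\eqref{eq:height}. We rearrange them so that erasing all other letters leaves
\begin{equation}\label{eq:code}
a'\,(a'')^{j}\,(a')^{n'-1}\,(a'')^{n''-j}.
\end{equation}
This completes the induction.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{theo:real}]
Let $(X,T)$ be the system defined by the words $\omega(w)$, as in Section \ref{sub:towers}. By
\eqref{eq:comp}, the tower $v$ has height $h_v=\varphi_v(u)$, so the notation is consistent.

\smallskip
\emph{The dimension group.} For $v\in V_n$, (L1) gives $e_v=\sum_{w\in V_{n+1}}\varphi_w(e_v)e_w$.
So $[1_{B_n(v)}]\mapsto e_v$ defines a positive homomorphism $K^0(X,T)\to G$, which sends $[1]$ to
$u$. If $\sum_vm_ve_v=0$, then $\sum_vm_v\varphi_w(e_v)=0$ for all $w\in V_{n+1}$, that is, $m$
vanishes at the next level. So the homomorphism is injective. By (L1) and (L3), each
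$g_n=\sum_{w\in V_{n+1}}\varphi_w(g_n)e_w$ is the image of a positive class. As $G^+$ generates $G$,
we have an isomorphism of ordered groups with unit. We use it to identify $K^0(X,T)$ with $G$. Note
that $\bigcup_nA_n=G$, so $\bigcup_nF_n$ generates $\Gamma$.

\smallskip
\emph{Item (1).} For $g\in A_k$, the function $f_g=\sum_{v\in V_k}\varphi_v(g)1_{B_k(v)}$ has class
$g$. By \eqref{eq:comp}, its sum along a tower $v\in V_n$, $n\ge k$, is $\varphi_v(g)$.

Let $\alpha\in F_k$. The sum of $f_\alpha-\alpha$ along such a tower is $\delta_v(\alpha)$. A segment
$x_0,\dots,T^{t-1}x_0$ is an initial part of the tower $a_{n+1}$ for large $n$. So it runs through a
prefix of a word $\omega(\cdot)$ over $V_n$, then a prefix of such a word over $V_{n-1}$, and so on
down to $V_k$, and it ends with part of one tower of $\cP_k$. By (L4), the sum of $f_\alpha-\alpha$
along the segment is bounded in modulus by $\sum_{j\ge k}\rho_j/2$ plus a constant independent of $t$.
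The series converges, since $\rho_{j+1}\le\rho_j/48$. Hence $f_\alpha-\alpha$ is a real coboundary.
By Proposition \ref{prop:nec}, $\Gamma\subseteq E(X,T)$ and $\Theta|_\Gamma=s$.

Conversely, let $\beta\in E(X,T)$ and $g=\Theta(\beta)$, say $g\in A_k$. Then
$f_g-\beta=F-F\circ T$ with $F$ continuous. Choose $n\ge k$ such that the oscillation of $F$ on $B_n$
is less than $1/2$. Summing along the towers of $\cP_n$ gives
$$
|\varphi_v(g)-\beta h_v|<1/2\qquad(v\in V_n).
$$
So the integer $\varphi_v(g)$ depends only on $h_v$. Property (c) in (L1) forces $g\in L_n$. Applying
a trace, we get $\beta\in\Gamma$.

\smallskip
\emph{Item (2).} Fix $i\in J$. For $n\ge i$ and $y$ in the level $S_i^jC_v$ of the castle $n$, let
$\pi_n(y)$ be the atom $T^jB_n(v)$ of $\cP_n$. If $y$ is copied at step $n$, then
$\pi_{n+1}(y)\subseteq\pi_n(y)$. The top levels of the castle $n$ have total measure at most $2^{-n}$.
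By (L5) and the Borel--Cantelli lemma, almost every $y$ is copied and is not in a top level, for all
large $n$. The atoms $\pi_n(y)$ then eventually decrease to a point $\pi(y)$. Also
$\pi_n(S_iy)=T\pi_n(y)$ for large $n$. Thus $\pi$ is measurable and $\pi\circ S_i=T\circ\pi$.

If $\pi(y)=\pi(y')$, then $\pi_n(y)=\pi_n(y')$ for large $n$. So $y$ and $y'$ lie in the same atom of
$\cQ^i_n$ for large $n$, and $y=y'$. Finally, a clopen set $O$ is a union of atoms of $\cP_n$ for large
$n$, and $\mu_i(B_n(v))=\tau_i(e_v)$. By (L2),
$$
\nu_i(\pi^{-1}O)=\lim_n\nu_i\{y;\ \pi_n(y)\subseteq O\}\le\lim_n\frac{\mu_i(O)}{1-\eta_n}=\mu_i(O).
$$
The same holds for $X\setminus O$, so $\pi_*\nu_i=\mu_i$. An almost everywhere injective factor map
between Lebesgue spaces is an isomorphism.

\smallskip
\emph{Item (3).} Let $\xi\colon X\to\cZ_\Gamma$ be the maximal equicontinuous factor, normalized by
$\xi(x_0)=0$. If $t\ge0$ and $T^tx_0\in B_{n+1}$, the decomposition used for item (1) involves only
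prefixes of words over $V_j$ with $j\ge n+1$. Add up the forms of their letters and restrict to
$L_{n+1}$. We get an integer form of height $t$, whose deviation has norm at most
$\sum_{j\ge n+1}\rho_j/2<\frac23\rho_{n+1}$. So $\xi(T^tx_0)=t\gamma\in U_{n+1}(\frac23\rho_{n+1})$.
Such points $T^tx_0$ are dense in $B_{n+1}$, hence $\xi(B_{n+1})\subseteq U_{n+1}(\rho_{n+1})$.

Now let $\xi(x)=0$. Write $x=T^tx'$ with $x'\in B_{n+1}(w)$ and $0\le t<h_w$. Then
$t\gamma=-\xi(x')\in U_{n+1}(\rho_{n+1})$, so $x\in B_n$ by (L6). This holds for all $n$, and therefore
$\xi^{-1}(0)=\{x_0\}$.

\smallskip
\emph{Item (4).} Let $\mu$ be an ergodic measure different from the $\mu_i$, with trace $\tau$. Let
$D^i_n$ be the union of the towers of $\cP_n$ indexed by $V^i_n$. For $n\ge\max(i,j)$, (L1), (L3) and
\eqref{eq:close} give
$$
\tau(g_j)=\sum_{w\in V_{n+1}}\varphi_w(g_j)\tau(e_w)\ge(\tau_i(g_j)-\eta_n)\,\mu(D^i_{n+1}).
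$$
So $\mu\ge\theta\mu_i$, where $\theta=\limsup_n\mu(D^i_n)$. Distinct ergodic measures are mutually
singular, so $\theta=0$. As $J$ is finite, $D_n=\bigcup_iD^i_n$ satisfies $\mu(D_n)\to0$.

Fix $k$. For $n>k$, let $\cR_n$ be the partition consisting of the $k_n$ bases $B_n(v)$ with $v$ free,
the sets $O\cap D_n$ with $O\in\cP_k$, and the rest of $X$. The $\cR_n$-name of a point determines its
$\cP_k$-name. So the entropy of $(T,\mu)$ with respect to $\cP_k$ is at most the Shannon entropy of
$\cR_n$. The latter is at most
$$
\mu(B_n)\log k_n+\mu(D_n)\log|\cP_k|+o(1),
$$
the last term being the entropy of a partition into three sets, one of which has measure tending to
$1$. By \eqref{eq:height}, $\mu(B_n)\le1/(nk_n)$, so the bound tends to $0$. As the $\cP_k$ generate,
$\mu$ has zero entropy.

\smallskip
\emph{Item (5).} In a bi-infinite concatenation of words \eqref{eq:code}, the isolated letters $a'$
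are exactly the first letters of these words, and the following run of $a''$ has length $j$. So the
sequence of towers of $\cP_n$ visited by an orbit determines the towers of $\cP_{n+1}$ that it visits,
and their positions. Thus, for $n\ge1$, the $\cP_n$-name of a point determines its $\cP_{n+1}$-name.
Hence $\cP_1$-names separate points, and $(X,T)$ is conjugate to a subshift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Necessity is Proposition \ref{prop:nec}. Sufficiency is Theorem \ref{theo:real} with $J=\emptyset$.
Admissible groups always lie in $I(G)$.

Suppose that $\Inf(G)=\{0\}$. By \eqref{eq:I}, each $\alpha\in I(G)$ is the constant value of $\hat g$
for a unique $g=s_0(\alpha)$. The only candidate for an admissible embedding of
$\Gamma\subseteq I(G)$ is then $s_0|_\Gamma$. If $k\hat g$ is constant with $k\neq0$, so is $\hat g$.
Hence $G/s_0(I(G))$ is torsion free. It follows that $G/s_0(\Gamma)$ is torsion free if and only if
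$I(G)/\Gamma$ is.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples $\alpha$ is irrational, and the group is ordered by strict positivity of a
homomorphism $\tau$ with dense image in $\RR$, which is its unique trace.

\subsection{One infinitesimal can remove every obstruction}
Let $G=\ZZ^3$, $u=(1,0,0)$ and $\tau(p,q,r)=p+q\alpha$. Then $I(G)=\ZZ+\alpha\ZZ$. For $k\ge1$, the
formula $s(p+qk\alpha)=(p,qk,q)$ defines an admissible embedding of $\ZZ+k\alpha\ZZ$, with cokernel
$\ZZ$. The group $\ZZ$ is admissible as well. Hence
$$
\cE(G)=\{\ZZ+k\alpha\ZZ;\ k\ge0\}.
$$
So every cyclic group occurs as $I(X,T)/E(X,T)$ within a single strong orbit equivalence class. An
example with quotient $\ZZ/2\ZZ$ was given in \cite[Section 4.3]{CDP}.

\subsection{A class with no largest group of eigenvalues}
Let $G$ be the free abelian group on $u,b_0,b_1,\dots$, with $\tau(u)=1$ and $\tau(b_j)=2^{-j}\alpha$.
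Then $I(G)=\ZZ+\alpha\ZZ[1/2]$. Each group $\ZZ+2^{-j}\alpha\ZZ$ is admissible, by the embedding with
image $\ZZ u+\ZZ b_j$. The union of these groups is $I(G)$, which is not free and so does not embed in
$G$. Thus every element of $I(G)$ is an eigenvalue of some system in the class, but no system has
them all.

\section{Further results about realization}\label{sec:cons}

\subsection{Orbit equivalence}

\begin{proof}[Proof of Corollary \ref{cor:oe}]
The group $I(X,T)$ depends only on $G_0=K^0(X,T)/\Inf(K^0(X,T))$, so the condition is necessary.
Conversely, let $\ZZ\subseteq\Gamma\subseteq I(X,T)$. By \eqref{eq:I}, there is a homomorphism
$s_0\colon\Gamma\to G_0$ with $\widehat{s_0(\alpha)}\equiv\alpha$. Extend it to a surjective
homomorphism $p$ from $G=\Gamma\oplus\bigoplus_\NN\ZZ$ to $G_0$. Order $G$ by strict positivity of
$\widehat{p(g)}$, with unit $(1,0)$. By Section \ref{sub:dim}, $G$ is a simple dimension group with
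$G/\Inf(G)\cong G_0$. The inclusion of $\Gamma$ as the first summand is admissible. Theorem
\ref{theo:main} gives a system with dimension group $G$ and group of eigenvalues $\Gamma$. By
\cite{GPS}, it is orbit equivalent to $(X,T)$.
\end{proof}

\subsection{Systems whose dimension group consists of eigenvalues}
The next statement answers the question of \cite[Section 5]{CDP} recalled in the introduction.

\begin{corollary}
Let $\Gamma$ be a countable dense subgroup of $\RR$ containing $\ZZ$. There is a minimal, uniquely
ergodic, almost automorphic subshift $(X,T)$ of zero entropy with
$$
E(X,T)=\Gamma\quad\text{and}\quad K^0(X,T)\cong(\Gamma,\Gamma\cap\RR^+,1).
$$
If $\mu$ is its invariant measure, then $1_O-\mu(O)$ has uniformly bounded Birkhoff sums for every
clopen set $O$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{theo:real} with $G=\Gamma$, $s$ the identity and $J=\emptyset$. Since $\Theta$ is
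onto, $[1_O]=\Theta(\mu(O))$. So $1_O-\mu(O)$ is a real coboundary.
\end{proof}

\subsection{Continuous eigenvalues, measurable eigenvalues and entropy}

\begin{corollary}
Let $\tau$ be an extreme trace of a simple dimension group $G$. Let $\Gamma\subseteq\Gamma'$ be
countable subgroups of $\RR$, with $\Gamma$ admissible for $G$, and let $\theta\in[0,\infty]$. There
is a minimal Cantor system with dimension group $G$, topological entropy $\theta$ and
$E(X,T)=\Gamma$, for which the measure corresponding to $\tau$ has group of measurable eigenvalues
$\{e^{2\pi\mathrm{i}\alpha};\ \alpha\in\Gamma'\}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{theo:real} with $J=\{1\}$ and $\tau_1=\tau$. For $Y_1$, take the product of the
rotation on $\cZ_{\Gamma'}$ with a non-atomic weakly mixing system of entropy $\theta$. Item (4) and
the variational principle give the topological entropy.
\end{proof}

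\subsection{Classes that contain an almost automorphic system}

\begin{corollary}
Let $G$ be a simple dimension group.
\begin{enumerate}
\item An irrational $\alpha$ is an additive continuous eigenvalue of some minimal Cantor system with
dimension group $G$ if and only if $\alpha\in I(G)$.
\item $G$ is the dimension group of an almost automorphic Cantor system if and only if $I(G)$
contains an irrational number or $\QQ(G,u)$ is not cyclic.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\alpha\in I(G)$ be irrational, and take $g$ with $\hat g\equiv\alpha$. Let $G'$ be the group of
elements of $G$ that have a non-zero multiple in $\ZZ u+\ZZ g$. Then $G/G'$ is torsion free. All
traces agree on $G'$, and they are injective on it because $\alpha$ is irrational. So the image of
$G'$ in $\RR$ is an admissible group containing $\alpha$. Together with Theorem \ref{theo:main}, this
proves (1). The same argument with $\ZZ u$ in place of $\ZZ u+\ZZ g$ shows that $\QQ(G,u)$ is
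admissible. So Theorem \ref{theo:real}(3) gives sufficiency in (2).

Conversely, an almost automorphic Cantor system has an infinite maximal equicontinuous factor, since
otherwise a singleton fiber would be an isolated point. So $E(X,T)$ is not cyclic. If
$I(G)\subseteq\QQ$, then $E(X,T)\subseteq\QQ$. For $p/q\in E(X,T)$ we have $q\Theta(p/q)=pu$. Hence
$E(X,T)\subseteq\QQ(G,u)$, and this group is not cyclic.
\end{proof}

\end{document}
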